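\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,booktabs}
\usepackage[round]{natbib}

\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Emp}{\mathrm{Emp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{Independent Learning in Mean-Field Games:\\
Objective Equilibrium and the Curse of Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent learners are used in large populations because they are expected to
scale. This paper studies how the time they need to reach objective equilibrium in
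a mean-field game depends on the number $n$ of players, without monotonicity,
potential structure, or contraction of best responses. Players have private,
unknown costs, learn from a single trajectory, and share only a clock. Performance
is the time-averaged gain from deviating to an arbitrary history-dependent policy.
For Lipschitz games with positive transition probabilities, we give two algorithms
whose learning time does not depend on $n$. The first applies when the mean field
is observed, and allows private transition laws and unstable population dynamics.
The second uses only a player's own states, actions and costs, and applies when
players share a transition law under which the population dynamics are stable. If
the mean field is neither observed nor stable, we show that every algorithm can
need $n^{(|\X|-1)/8}$ periods, where $\X$ is the local state space. Finally,
$O(n^{|\X|}\log n)$ periods suffice in every finite mean-field game, with no
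regularity assumption. The curse of many agents is thus absent in the first two
regimes, and polynomial in the worst case.
\end{abstract}

\noindent\textbf{Keywords:} mean-field games, independent learners, uncoupled
dynamics, multi-agent reinforcement learning, learning time

\section{Introduction}

In a mean-field game, an agent is affected by the rest of the population only
through the distribution of its states \citep{HMC06,LL07}. The dimension of this
distribution does not grow with the population, so one may hope that the time
needed to learn an equilibrium does not grow either. For general games the hope is
false: uncoupled learning can take a time exponential in the number of players,
even to reach an approximate Nash equilibrium \citep{BR17}. This is one form of
the \emph{curse of many agents}.

The question is sharpest for \emph{independent learners}, who never see the
actions, costs or policies of other agents. Existing guarantees of objective
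equilibrium for such learners rely on structure, such as contraction or
monotonicity, that makes a best-response or gradient iteration converge.
\citet{YAY24} dispense with this structure. They introduce partially observed
$n$-player mean-field games and show that, when the mean field is observed, a
win-stay, lose-shift algorithm leads to \emph{subjective} equilibrium, at which
each agent is satisfied according to a simplified model of its environment. Their
theorem does not guarantee an equilibrium of the game itself, and its proof rests
on an event whose probability is exponentially small in $n$.

This paper addresses both points. We show that independent learners can reach
objective approximate equilibrium in every finite mean-field game, and we identify
conditions under which the time required is independent of $n$.

\subsubsection*{The Learning Setting}

\emph{Private Data:} Each player has its own cost function. No player knows any
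cost function or transition law, including its own.

\smallskip
\noindent\emph{One Trajectory:} There is no simulator, and the population is never
reset.

\smallskip
\noindent\emph{No Coordination Device:} Players have no messages, identities or
common randomness. They run the same algorithm and count the same periods.

\smallskip
\noindent\emph{Objective Benchmark:} A player is compared with a deviator who knows
the game and may use any history-dependent policy.

\bigskip
\noindent\textbf{Contributions:}

\smallskip
1) Under mean-field observability, Theorem~\ref{thm:mf} gives a learning time
independent of $n$ for all Lipschitz games with positive transition probabilities.
Players may differ arbitrarily in costs and dynamics, and the population dynamics
may be unstable.

\smallskip
2) Under local observability, Theorem~\ref{thm:local} gives a learning time that
is independent of $n$ and polynomial in $1/\epsilon$, provided that the players
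share a transition law with stable population dynamics. Costs remain private and
arbitrary. The main idea is that any player who is affected by the mean field can
use its own value estimates to measure how dissatisfied the population is.

\smallskip
3) With no assumption on costs or transitions, Theorem~\ref{thm:all} gives a
learning time $O(n^{|\X|}\log n)$ under mean-field, compressed or local
observability.

\smallskip
4) Theorem~\ref{thm:lower} shows that a power of $n$, with exponent proportional
to $|\X|-1$, is unavoidable if observability and stability are both dropped, or if
Lipschitz continuity is dropped. Table~\ref{tab} collects the results.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Games & Mean field & Worst-case learning time \\
\midrule
Lipschitz, positive & observed & $O(1)$ \\
Lipschitz, positive, common stable dynamics & hidden & $O(1)$ \\
Lipschitz, positive & hidden & $\Omega(n^{(|\X|-1)/8})$ and $O(n^{|\X|}\log n)$ \\
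arbitrary & observed & $\Omega(n^{(|\X|-1)/2})$ and $O(n^{|\X|}\log n)$ \\
\bottomrule
\end{tabular}
\caption{Dependence on $n$, with $\epsilon<1/4$ and all other parameters fixed.
The lower bounds use the parameter values of Theorem~\ref{thm:lower}.}
\label{tab}
\end{table}

\subsection*{Organization}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:tools} relates the
$n$-player system to single-agent control problems. Sections~\ref{sec:mf}
and~\ref{sec:local} present the two algorithms. Section~\ref{sec:general} contains
the general upper bound and the lower bounds, and Section~\ref{sec:discussion}
discusses limitations. The four theorems are proved in the appendices.

\medskip
\noindent\textbf{Notation:} $\Delta(S)$ is the set of distributions on $S$, and
$\delta_s$ is a point mass. On distributions $\|\cdot\|$ is total variation
distance, and on real arrays it is the maximum norm. For maps
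$u,u':\X\to\Delta(\A)$ we write $d(u,u')=\max_x\|u(\cdot|x)-u'(\cdot|x)\|$. The
letter $C$ denotes a constant, possibly changing between occurrences, that depends
only on $|\X|$, $|\A|$, $\gamma$ and the constants in the assumptions in force. It
never depends on $n$ or on the accuracy.

\subsection{Related Work}

Most algorithms for mean-field games train a representative agent in the limit
model; see \citet{Lau22} for a survey. In that centralized setting,
\citet{HHK24} obtain sample bounds without contraction or monotonicity.
\citet{YGH24} show that general mean-field equilibria are PPAD-hard to compute, and
that they may approximate the $n$-player game only when $n$ is exponential in the
horizon.

The closest result on independent learners is that of \citet{YCGH23}. It gives
finite-sample guarantees from one trajectory for identical players, with
contractive population dynamics and a regularizer strong enough to make the policy
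update a contraction. The limit is an equilibrium of the regularized game.
Theorem~\ref{thm:local} keeps a stability condition of the same kind, but removes
the regularization bias and the common cost. Theorem~\ref{thm:mf} removes
stability too. Static monotone games are treated by \citet{YCH25}, and
approximately symmetric monotone games by \citet{YH24}. In the classes they cover,
these works have far better dependence on the accuracy than ours.

For repeated one-shot games, regret testing \citep{FY06,GL07} reaches approximate
Nash equilibrium in most periods, by a search of the joint strategy space. Faster
convergence in large populations is known when best-reply dynamics converge
\citep{KFH11}, for weakly acyclic games with aggregate shocks \citep{AY16}, and
when a one-dimensional aggregate is broadcast to players who know their payoffs
\citep{KM02}. To our knowledge, no earlier payoff-based procedure avoids
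exponential dependence on $n$ in all Lipschitz anonymous games with private
payoffs. Theorem~\ref{thm:local} provides one.

Several of our ideas have precedents. Algorithm~\ref{alg:mf} is related to
hypothesis testing \citep{FY03} and to public calibrated forecasts
\citep{KF08,FH18}, and its counting of visits follows \citet{KS02}. Signalling
through payoffs appears in \citet{Bab12} and \citet{BP19}. Varying a threshold so
that noisy estimates give the same decision is a device of reproducible learning
\citep{ILPS22}. Theorem~\ref{thm:all} is a quantitative application of Bayesian
learning \citep{Jor91,KL93}, with an entropy estimate like that of \citet{Gos11}.
\citet{KSh18} bound the number of unpredictable periods in large Bayesian games,
and \citet{LTF16} prove an asymptotic analogue of Theorem~\ref{thm:all} in general
computable environments.

\section{Model}\label{sec:model}

\subsection{Partially Observed Mean-Field Games with Private Data}

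There are $n\ge2$ players, finite sets $\X$ and $\A$ of local states and actions,
a discount factor $\gamma\in(0,1)$, and an initial distribution
$\nu_0\in\Delta(\X^n)$. Player $i$ has a cost function
$c^i:\X\times\Delta(\X)\times\A\to[0,1]$ and a transition kernel $P^i$. The
\emph{mean field} is $\mu_t=\frac1n\sum_i\delta_{x^i_t}$. It lies in a set
$\Emp_n$ with at most $(n+1)^{|\X|-1}$ elements.

In period $t$, player $i$ observes $y^i_t=(x^i_t,\varphi(\mu_t))$ and chooses
$a^i_t$. It then sees and pays $c^i_t=c^i(x^i_t,\mu_t,a^i_t)$, and moves to
$x^i_{t+1}\sim P^i(\cdot|x^i_t,\mu_t,a^i_t)$, independently of the others. The game
is \emph{homogeneous} if $c^i$ and $P^i$ do not depend on $i$. This is the case
studied by \citet{YAY24}.

\subsubsection*{Observation Channels and Learning Rules}

The map $\varphi$ is known. We speak of \emph{mean-field observability} if
$\varphi$ is the identity, \emph{local observability} if it is constant, and
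\emph{compressed observability} otherwise.

A \emph{policy} selects actions from a player's own past observations, actions,
costs and private coin tosses. A \emph{learning rule} is a single policy $\sigma$,
used by every player, that does not depend on the functions $c^j,P^j$ or on
$\nu_0$. It may depend on $\X$, $\A$, $\gamma$, the target accuracy, and the
constants in the assumptions below.

Let $\F_t$ be the history of the whole system up to the states of period $t$. It
includes all coins tossed so far, except those that draw the actions of period $t$.
Given $\F_t$, the pairs $(a^j_t,x^j_{t+1})$ are independent across players. For
$u:\X\to\Delta(\A)$, player $j$ \emph{uses} $u$ in period $t$ if the law of
$a^j_t$ given $\F_t$ is $u(\cdot|x^j_t)$.

\begin{assumption}[Lipschitz Coupling]\label{as:lip}
For some $L\ge1$, all the maps $\mu\mapsto c^i(x,\mu,a)$ and
$\mu\mapsto P^i(\cdot|x,\mu,a)$ are $L$-Lipschitz.
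\end{assumption}

\begin{assumption}[Positive Transitions]\label{as:pos}
For some $p>0$, $P^i(x'|x,\mu,a)\ge p$ for all arguments.
\end{assumption}

\begin{assumption}[Common Stable Dynamics]\label{as:stab}
All $P^i$ equal one kernel $P$, which is $\lambda$-Lipschitz in $\mu$ and satisfies
$\|P(\cdot|x,\mu,a)-P(\cdot|x',\mu,a')\|\le\alpha$ for all arguments, where
$\rho:=\alpha+\lambda<1$.
\end{assumption}

Assumption~\ref{as:stab} does not involve the costs. It permits multiple equilibria
and cycling best responses.

\subsubsection*{Objective Gaps and Learning Time}

Let $J^i_t=(1-\gamma)\E\sum_{s\ge0}\gamma^sc^i_{t+s}$ be the normalized expected
cost of player $i$ from period $t$ on.

\begin{definition}
The \emph{gap} of player $i$ in period $t$ is
\[
\Gap^i_t=J^i_t(\sigma)-\inf_\tau J^i_t(\tau,\sigma^{-i}),
\]
where $\tau$ ranges over all policies that agree with $\sigma$ before period $t$.
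The \emph{strong gap} $\Gap^{*i}_t$ is defined in the same way, except that in each
period $s\ge t$ the deviator may use all of $\F_s$. We set
\[
R(T)=\max_i\frac1T\sum_{t<T}\Gap^i_t,\qquad
R^*(T)=\max_i\frac1T\sum_{t<T}\Gap^{*i}_t .
\]
\end{definition}

The deviation $\tau$ may depend on the true game, and $0\le R\le R^*\le1$. The
infimum can be taken history by history. So if $R(T)\le\epsilon$, then at a
uniformly random period $t<T$ any given player is, with probability at least
$1-\sqrt\epsilon$, playing a $\sqrt\epsilon$-best response to the actual
continuation play of the others. The \emph{learning time} of a rule on a class of
games is the least $T_0$ such that $R(T)\le\epsilon$ for all $T\ge T_0$ and all
games in the class.

A joint policy is an \emph{$\epsilon$-equilibrium with respect to $\nu$} if all
its gaps in period $0$ are at most $\epsilon$ when $\nu_0=\nu$. Up to the factor
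$1-\gamma$, this is the objective equilibrium of \citet{YAY24}.

\section{From the Population to a Single Agent}\label{sec:tools}

Throughout, $\xi>0$ is a working accuracy, taken smaller than a constant $1/C$. We
prove bounds of the form $C\xi$ and then set $\xi=\epsilon/C$. Let
$H=\lceil\log(1/\xi)/(1-\gamma)\rceil$, so that $\gamma^H\le\xi$.

\subsection{Q-Functions and Soft Responses}

For a path $z=(z_0,\dots,z_{B-1})$ in $\Delta(\X)$, put $Q^i_B[z]=0$ and
\begin{equation}\label{eq:bellman}
Q^i_s[z](x,a)=(1-\gamma)c^i(x,z_s,a)
+\gamma\sum_{x'}P^i(x'|x,z_s,a)\min_{a'}Q^i_{s+1}[z](x',a').
\end{equation}
We write $Q^i[\mu]$ for the stationary solution with $z_s\equiv\mu$. These
functions take values in $[0,1]$. The recursion gives the following perturbation
bound.

\begin{itemize}
\item[(Q)] If the costs and kernels at all stages from $s$ on change by at most
$\kappa$, then the Q-function at stage $s$ changes by at most $\kappa/(1-\gamma)$.
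\end{itemize}

The \emph{soft response} to an array $Q$ is
\[
\beta(Q)(a|x)=\frac{\xi}{|\A|}
+(1-\xi)\frac{\exp(-Q(x,a)/\xi)}{\sum_{a'}\exp(-Q(x,a')/\xi)} .
\]
For $Q$ with values in $[0,1]$ and any $Q'$, the usual softmax estimates give
\begin{align}
d(\beta(Q),\beta(Q'))&\le\|Q-Q'\|/\xi,\label{eq:lip}\\
\sum_a\beta(Q')(a|x)Q(x,a)-\min_aQ(x,a)&\le\xi(1+\log|\A|)+2\|Q-Q'\|.
\label{eq:soft}
\end{align}

\subsection{Tracking and Verification}

The first lemma compares the mean field with the average law of $n$ independent
chains driven by a reference path.

\begin{lemma}\label{lem:track}
Suppose that each $P^j$ is $\lambda$-Lipschitz in $\mu$, and that
$\|P^j(\cdot|x,\mu,a)-P^j(\cdot|x',\mu,a')\|\le\alpha<1$ for all arguments. Fix
$t_0\le t$. Let $z_s\in\Delta(\X)$, $\pi^j_s:\X\to\Delta(\A)$ and
$\nu^j_{t_0}\in\Delta(\X)$ be $\F_{t_0}$-measurable, and define
\[
K^j_s(x,\cdot)=\sum_a\pi^j_s(a|x)P^j(\cdot|x,z_s,a),\qquad
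\nu^j_{s+1}=\nu^j_sK^j_s,\qquad \bar\nu_s=\frac1n\sum_j\nu^j_s .
\]
Whatever policies are in use, there is a random variable $W\ge0$ with
$\E[W|\F_{t_0}]\le C/\sqrt n$ that has the following property. On the event that
all players $j$, with at most one exception, use $\pi^j_s$ for $t_0\le s<t$,
\[
\|\mu_t-\bar\nu_t\|\le\alpha^{t-t_0}D_0
+\lambda\sum_{s=t_0}^{t-1}\alpha^{t-1-s}\|\mu_s-z_s\|+W ,
\]
where $D_0=\frac1n\sum_j\|\delta_{x^j_{t_0}}-\nu^j_{t_0}\|\le1$.
\end{lemma}

\begin{proof}
For $S\subseteq\X$, put $g^j_t=\mathbf 1_S$ and $g^j_s=K^j_sg^j_{s+1}$. The rows of
$K^j_s$ are within $\alpha$ of one another, so $g^j_s$ has oscillation at most
$\alpha^{t-s}$. Let $Y_s=\frac1n\sum_jg^j_s(x^j_s)$. Then $Y_t=\mu_t(S)$ and
$|Y_{t_0}-\bar\nu_t(S)|\le\alpha^{t-t_0}D_0$. On the stated event,
\[
|\E[Y_{s+1}|\F_s]-Y_s|\le\alpha^{t-1-s}(\lambda\|\mu_s-z_s\|+1/n).
\]
The martingale sum $M(S)=\sum_{s=t_0}^{t-1}(Y_{s+1}-\E[Y_{s+1}|\F_s])$ is additive
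in $S$. By conditional independence across players, its conditional variance is at
most $1/(n(1-\alpha^2))$. Take $W=\sum_x|M(\{x\})|+1/(n(1-\alpha))$, telescope, and
maximize over $S$.
\end{proof}

The second lemma says that a soft response to an accurate prediction is objectively
almost optimal.

\begin{lemma}\label{lem:verify}
Let Assumption~\ref{as:lip} hold, and fix a player $i$ and periods $t_0\le t$. Let
$z_s$, $Q'_s$ and $[0,1]$-valued $Q_s$ be $\F_{t_0}$-measurable, with $Q_s$
satisfying the recursion \eqref{eq:bellman} for $t\le s<t+H$. Suppose that on an
event $\mathcal E\in\F_{t_0}$, for $t\le s<t+H$:
\begin{enumerate}
\item[(i)] $\E[\|\mu_s-z_s\|\,|\,\F_{t_0}]\le\kappa$, however player $i$ acts from
period $t$ on;
\item[(ii)] if it does not deviate, player $i$ uses $\beta(Q'_s)$, and
$\|Q'_s-Q_s\|\le\kappa$.
\end{enumerate}
Then $\Gap^{*i}_t\le C(\kappa+\xi)+\Pr(\mathcal E^c)$.
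\end{lemma}

\begin{proof}
Let $V_s=\min_aQ_s(\cdot,a)$ and drop the index $i$. Given $\F_s$ and $a_s$, the
mean of $(1-\gamma)c_s+\gamma V_{s+1}(x_{s+1})$ is within $L\|\mu_s-z_s\|$ of
$Q_s(x_s,a_s)$. Telescope over $H$ periods. On $\mathcal E$, under any continuation,
the normalized cost from period $t$ has conditional mean within $C(\kappa+\xi)$ of
\[
\E\Big[V_t(x_t)+\sum_{s=t}^{t+H-1}\gamma^{s-t}\big(Q_s(x_s,a_s)-V_s(x_s)\big)
\,\Big|\,\F_{t_0}\Big].
\]
The first term does not depend on the continuation. The sum is always nonnegative.
Without a deviation, its mean is at most $C(\kappa+\xi)$ by \eqref{eq:soft}.
\end{proof}

\section{Learning under Mean-Field Observability}\label{sec:mf}

\subsection{Win-Stay, Lose-Shift on Forecasts}

A joint policy has $n$ components, but a forecast of the mean field does not. Our
first algorithm applies the win-stay, lose-shift principle to a forecast. All
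players compute the same forecast from what they observe, each responds to it using
a private model, and the forecast is changed only when it turns out to be wrong.

Let $\G$ and $\Z$ be nets of $\Delta(\X)$ of mesh $\xi/2$ and $\eta$, with at most
$(C/\xi)^{|\X|}$ and $(C/\eta)^{|\X|}$ points. Write $[\mu]$ for a nearest point of
$\Z$, with a fixed rule for ties. Time is divided into \emph{blocks} of $B$
periods, and blocks are grouped into \emph{phases} of $\ell$ blocks. The parameters
are
\begin{gather*}
B=\lceil H/\xi\rceil,\qquad \eta=\xi^{|\X|+4}(1+L)^{-B},\qquad
m=\min\{k:(1-p)^{kB}\le\eta\},\\
N=\lceil|\G|\xi^{-4}\rceil,\qquad
\ell=\big\lceil(m+|\Z|^{(2m+1)B})/\xi\big\rceil .
\end{gather*}

A \emph{forecast} is an element $f\in\Z^B$. The \emph{context} of a block is the
list of forecasts and rounded mean fields $[\mu_t]$ of the preceding $m$ blocks,
padded in a fixed way at the start of play.

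Each player keeps a table with one entry for every $(g,x,a)\in\G\times\X\times\A$.
The entry stores the cost and the next state from the first $N$ periods in which
$(x^i_t,a^i_t)=(x,a)$ and $\|[\mu_t]-g\|\le6\xi$. With $N$ samples it is
\emph{complete}, and its estimates are the average cost and the empirical law of
the next state. An incomplete entry has cost $0$ and the uniform law. The player's
\emph{model} at $z\in\Delta(\X)$ averages these estimates over $g$ with weights
\[
\chi_g(z)=\frac{(\xi-\|z-g\|)_+}{\sum_{g'}(\xi-\|z-g'\|)_+}.
\]
Let $\widehat Q^i_s[f]$ be the solution of \eqref{eq:bellman} along $f$ for this
model.

\begin{algorithm}[ht]
\caption{Forecast Revision (for player $i$)}\label{alg:mf}
Initially, assign the first element of $\Z^B$ to every context. In each block:
\begin{enumerate}\setlength\itemsep{0pt}
\item If a phase is beginning, recompute the model from the table. The model stays
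fixed during the phase.
\item Let $f$ be the forecast assigned to the current context.
\item In period $s=0,\dots,B-1$ of the block, use $\beta(\widehat Q^i_s[f])$ and
update the table.
\item The block \emph{fails} if, in some period $s$, the rounded mean field is
farther than $\xi$ from $f_s$. In that case, assign to this context the successor
of $f$ in a fixed cyclic order of $\Z^B$.
\end{enumerate}
\end{algorithm}

\subsection{Convergence Result}

\begin{theorem}\label{thm:mf}
Let $\epsilon\in(0,1/2)$. There are
$n_0,T_0\le\exp(C\epsilon^{-2}\log^2(1/\epsilon))$ and a choice of $\xi$, none
depending on $n$, with the following property. In every game with $n\ge n_0$
players that satisfies Assumptions~\ref{as:lip} and~\ref{as:pos} and has mean-field
observability, Algorithm~\ref{alg:mf} achieves $R^*(T)\le\epsilon$ for all
$T\ge T_0$.
\end{theorem}

The proof is in Appendix~\ref{app:mf}. Its main difficulty is that $\mu_t$ is not a
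state for a heterogeneous population, since the future depends on which players
occupy which states. Each player, however, forgets its initial state at a geometric
rate. The context therefore determines the population's response to any forecast,
even when the mean field itself is chaotic. For each context this response has a
fixed point, and the cyclic search stops there at the latest.

\medskip
\noindent\textbf{Remark:} The algorithm uses only $[\mu_t]$. So the theorem also
holds under compressed observability with $\varphi(\mu)=[\mu]$, a signal whose
alphabet does not depend on $n$.

\section{Learning under Local Observability}\label{sec:local}

Without a public signal, players cannot see whether a forecast has failed. Each can
tell whether it is satisfied itself, but with private costs this says little about
the others. Our second algorithm lets the population take a poll.

\subsection{Polling Through the Mean Field}

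Let $U$ be the set of maps $u:\X\to\Delta(\A)$ with $u(a|x)\ge\xi/|\A|$. Let
$u_1,\dots,u_K$ be a net of $U$ of mesh $\xi^4$, with
$K\le(C/\xi)^{4|\X||\A|}$. Put
\[
K'=\lceil K/\xi\rceil,\qquad \eta=\frac{\xi}{3K'},\qquad
\zeta=\frac1{\lceil\xi^{-6}\eta^{-1}\rceil},\qquad
\mathcal V=\{0,\zeta,2\zeta,\dots,1\}.
\]
The \emph{thresholds} are the $K'$ numbers $\xi(1+l/K')$, $l=1,\dots,K'$.

An \emph{experiment} is a run of $N$ periods during which each player uses one
element of $U$, possibly selected by a private coin at the start. Its
\emph{outcome} for player $i$ is the stationary Q-function of the Markov decision
problem given by that player's average costs and transition frequencies in the run.
Unvisited pairs $(x,a)$ get cost $0$ and the uniform law.

Algorithm~\ref{alg:local} runs $I=K^2|\mathcal V|+K+K^3|\mathcal V|$ experiments in
a fixed order. We take $N=\lceil(I/(\zeta\xi^7))^2\rceil$ and
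$D=\lceil H'/\xi\rceil$, where
$H'=\max\{H,\lceil\log(1/\xi)/(1-\rho)\rceil\}$.

\begin{algorithm}[ht]
\caption{Calibration and Polling (for player $i$)}\label{alg:local}
\begin{enumerate}\setlength\itemsep{2pt}
\item \emph{Calibration.} For all $j,j'\le K$ and $v\in\mathcal V$, run an
experiment using $u_{j'}$ with probability $v$ and $u_j$ otherwise. Call the
outcome $\widehat h^i_{jj'}(v)$, and extend it to $v\in[0,1]$ by rounding $v$ down
to $\mathcal V$. Put $\pi^i_k=\beta(\widehat h^i_{kk}(0))$.

\item \emph{Trial.} For each $k\le K$, run an experiment using $\pi^i_k$. Call the
outcome $\widetilde Q^i_k$. Put $\tilde\pi^i_k=\beta(\widetilde Q^i_k)$ and
$r^i_k=\frac12d(\pi^i_k,\tilde\pi^i_k)$.

\item \emph{Poll.} For all $k,j,j'\le K$ and $v\in\mathcal V$, run an experiment
using $u_{j'}$ with probability $v(1-r^i_k)$ and $u_j$ otherwise. Call the outcome
$o^i_{kjj'}(v)$. Let $\hat r^i_k$ minimize, over $r\in\mathcal V\cap[0,\frac12]$,
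\[
\max_{j,j',v}\big\|o^i_{kjj'}(v)-\widehat h^i_{jj'}(v(1-r))\big\| .
\]

\item \emph{Play.} For a threshold $\theta$, let $k^i(\theta)$ be the least $k$
with $\hat r^i_k\le\theta$, or $1$ if there is none, and put
$\pi^{\theta,i}=\tilde\pi^i_{k^i(\theta)}$. Cycle through the thresholds forever,
using $\pi^{\theta,i}$ for $D$ periods at a time.
\end{enumerate}
\end{algorithm}

The number $r^i_k$ measures player $i$'s dissatisfaction with trial $k$. During the
poll, the population's mixture is contracted by the factor $1-r_k$, where
$r_k=\frac1n\sum_ir^i_k$. A player detects the contraction by comparing its
outcomes with its own calibration.

\subsection{Convergence Result}

\begin{theorem}\label{thm:local}
Let $\epsilon\in(0,1/2)$. There are $n_0,T_0\le(C/\epsilon)^{c|\X||\A|}$, with $c$
an absolute constant, and a choice of $\xi$, none depending on $n$, such that the
following hold in every game with $n\ge n_0$ players that satisfies
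Assumptions~\ref{as:lip}--\ref{as:stab}, under any observation channel.
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:local} achieves $R^*(T)\le\epsilon$ for all
$T\ge T_0$.
\item[(b)] Repeat each experiment $2\lceil\log_2n\rceil+2$ times, and take the
coordinatewise median as its outcome. Then the first three stages last at most
$T_0\log n$ periods. With probability at least $1-\epsilon$, for all but an
$\epsilon$ fraction of the thresholds $\theta$, the stationary joint policy
$\pi^\theta$ is an $\epsilon$-equilibrium with respect to its invariant
distribution.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:local}. It does not assume that a player can
infer the mean field from its feedback, and it rests on a dichotomy. If a player's
Q-function varies appreciably with the mean field, in any way at all, then the poll
reveals $r_k$ to that player. If it does not, the player may misread the poll, but
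then all its policies $\tilde\pi^i_k$ are nearly the same and the mistake is
harmless.

Part (b) concerns all $n$ players at once. It shows that if one threshold is drawn
at random and written into the algorithm, then play settles at a fixed stationary
$\epsilon$-equilibrium with probability at least $1-2\epsilon$.

\medskip
\noindent\textbf{Remark:} Part (b) covers repeated one-shot anonymous games, in
which player $i$ picks $x\in\X$ and pays $c^i(x,\mu)$, with $c^i$ Lipschitz in the
distribution $\mu$ of choices. A player can simulate our model with $\A=\X$ and
$\gamma=1/2$. It forms an intention $a$, and in the next round it picks $a$ with
probability $1-\epsilon$ and a uniform element otherwise. Then $\alpha=1-\epsilon$
and $\lambda=0$, and the invariant distribution of $\pi^\theta$ is a product
measure. Comparison with constant intentions shows that this measure is a
$3\epsilon$-Nash equilibrium of the one-shot game whenever $\pi^\theta$ is an
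$\epsilon$-equilibrium. For fixed $\epsilon$ it is found in $O(\log n)$ rounds.

\section{General Games}\label{sec:general}

\subsection{A Polynomial Upper Bound}

The next result needs no continuity, ergodicity or stability. Its learning rule may
depend on $n$.

\begin{theorem}\label{thm:all}
For every $n\ge2$, every observation map $\varphi$ and every $\epsilon>0$, there is
a learning rule such that, in every $n$-player game,
\[
R(T)\le\epsilon\quad\text{for all }T\ge C_\epsilon\,n^{|\X|}\log n .
\]
The constant $C_\epsilon$ depends only on $|\X|$, $|\A|$, $\gamma$ and $\epsilon$.
\end{theorem}

The rule plays a symmetric equilibrium of an auxiliary game in which nature draws
the model from a finite set. The proof is in Appendix~\ref{app:all}. Using this
rule when $n<n_0$ removes the lower bound on the population size from the earlier
results.

\begin{corollary}
Fix $\epsilon>0$. Under the hypotheses of Theorem~\ref{thm:mf}, or those of
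Theorem~\ref{thm:local}, there is a number $T_1$ such that for every $n\ge2$ some
learning rule has learning time at most $T_1$.
\end{corollary}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
Let $|\X|=d+1\ge2$, $|\A|=2$ and $\gamma\in(0,1)$, and let $n$ be sufficiently
large in terms of $d$ and $\gamma$. Consider any learning rule, even one that
depends on $n$ and $\nu_0$ and uses common randomness.
\begin{enumerate}
\item[(a)] Under local observability, there is a homogeneous game satisfying
Assumptions~\ref{as:lip} and~\ref{as:pos}, with $L=24d$ and $p=1/(4d)$, in which
$R(T)\ge1/4$ at $T=\lceil n^{d/8}\rceil$.
\item[(b)] Under mean-field observability, there is a homogeneous game satisfying
Assumptions~\ref{as:pos} and~\ref{as:stab} in which $R(T)\ge1/4$ at
$T=\lfloor c_dn^{d/2}\rfloor$, where $c_d>0$ depends only on $d$.
\end{enumerate}
\end{theorem}

By part (a), one can remove neither the observation of the mean field from
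Theorem~\ref{thm:mf} nor stability from Theorem~\ref{thm:local}. The construction
stores a long random sequence in the fine digits of the mean field, and lets the
dynamics shift these digits up to a scale at which they affect costs. By part (b),
Lipschitz continuity cannot be removed either. The proof is in
Appendix~\ref{app:lower}.

\section{Discussion}\label{sec:discussion}

Our bounds settle a question about $n$, and they are not practical in the other
parameters. Both algorithms search a grid, and the rule of Theorem~\ref{thm:all}
requires solving a very large game before play. The hardness results of
\citet{YGH24} suggest that efficient computation needs further structure.

Theorems~\ref{thm:mf}, \ref{thm:local}(a) and~\ref{thm:all} assert approximate
equilibrium in most periods, as regret testing does. They do not assert it in every
period. Theorem~\ref{thm:all} bounds only the ordinary gap, so there the players'
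private histories may act as a correlation device. Theorems~\ref{thm:mf}
and~\ref{thm:local} bound the strong gap, so a deviator would gain little even from
seeing those histories. Their proofs also apply unchanged if a player sees only a
$[0,1]$-valued random cost with the correct conditional mean.

All the rules rely on a common clock. The first three stages of
Algorithm~\ref{alg:local} are a protocol that players are assumed to follow, and we
make no claim about incentives during those stages.

\section{Conclusion}

Independent learners can reach objective approximate equilibrium in every finite
mean-field game, in a time polynomial in the number of players. For Lipschitz games
with positive transitions, the dependence on the number of players disappears if
the mean field is observed, or if it follows common stable dynamics. It cannot
disappear in general.

Three questions remain open: the exact exponent of $n$ under local observability,
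whether Theorem~\ref{thm:local} extends to private transition laws, and whether the
common clock can be removed.

\appendix
\section*{Appendices}

\section{Proof of Theorem~\ref{thm:mf}}\label{app:mf}

We apply Lemma~\ref{lem:track} with $\alpha=1-p$ and $\lambda=L$. Write $\mu_{(s)}$
for the mean field in period $s$ of the block under discussion. Let $\mathcal C$ be
the set of contexts, so that $|\mathcal C|=|\Z|^{2mB}$, and let $q=p\xi/|\A|$. With
$C$ the constant of Lemma~\ref{lem:track}, choose $n_0$ so that for $n\ge n_0$,
\begin{equation}\label{eq:n0}
\frac{C\ell|\mathcal C|B}{\eta\sqrt n}\le\xi,\qquad
\kappa:=\frac{C(1+L)^B}{\sqrt n}\le\frac{q\xi}{2B}.
\end{equation}
The assignment of forecasts to contexts depends only on the rounded mean fields, so
all players use the same forecast in every block.

\begin{lemma}\label{lem:fail}
In every phase, the expected number of failing blocks is at most $2\xi\ell$.
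\end{lemma}

\begin{proof}
Condition on the history at the start of the phase. The models are then fixed, and
each $f\in\Delta(\X)^B$ determines policies $\beta(\widehat Q^j_s[f])$. The
denominator of $\chi_g$ is at least $\xi/2$, so
$\sum_g|\chi_g(z)-\chi_g(z')|\le4|\G|\,\|z-z'\|/\xi$. By (Q) and \eqref{eq:lip},
these policies are $C|\G|\xi^{-2}$-Lipschitz in $f$ for the distance
$\max_s\|f_s-f'_s\|$. This holds whether or not the models are accurate.

Fix a context $w$ and a path $f$. Consider the independent chains of
Lemma~\ref{lem:track} over $m+1$ blocks, with the following data. The initial laws
are uniform. The reference path consists of the rounded mean fields in $w$,
followed by $f$. The policies are those determined by the forecasts in $w$,
followed by those determined by $f$. Let $\Psi_s(w,f)$ be the average law $\bar\nu$
in period $s$ of the last block.

Each kernel $K^j_s$ contracts total variation by the factor $\alpha$. Hence
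$\Psi(w,\cdot)$ is a $\Lambda$-Lipschitz map of $\Delta(\X)^B$ into itself, with
$\Lambda=C\xi^{-|\X|-2}$. By Brouwer's theorem it has a fixed point. Rounding this
point gives a forecast $f^w\in\Z^B$ with
\[
\|\Psi_s(w,f^w)-f^w_s\|\le(\Lambda+1)\eta\quad\text{for all }s.
\]

Apply Lemma~\ref{lem:track} to these data with $f=f^w$. Do so for every context
$w$, every block of the phase after the first $m$, and every period of that block,
starting the chains $m$ blocks earlier. This gives at most $\ell|\mathcal C|B$
variables $W$. By Markov's inequality and \eqref{eq:n0}, they are all at most
$\eta$ with probability at least $1-\xi$.

On this event, suppose that such a block has context $w$ and forecast $f^w$. During
the preceding $m$ blocks, the players used the stated policies and the mean field
was within $\eta$ of the reference path. Since $\alpha^{mB}\le\eta$, the errors
$e_s=\|\mu_{(s)}-f^w_s\|$ satisfy
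\[
e_s\le(\Lambda+1)\eta+\eta+\frac{L\eta}{1-\alpha}+L\sum_{s'<s}e_{s'}+\eta .
\]
Induction gives $e_s\le C\Lambda\eta(1+L)^B\le C\xi^2$. Thus $e_s+\eta\le\xi$, and
the block does not fail.

After the first $m$ blocks, the forecast assigned to $w$ therefore cannot move past
$f^w$, so $w$ causes at most $|\Z|^B$ failures. On our event the phase has at most
$m+|\mathcal C||\Z|^B\le\xi\ell$ failures. The complement contributes at most
$\xi\ell$ in expectation.
\end{proof}

Failure is observed only after a block has been played. To apply
Lemma~\ref{lem:verify}, we need a notion that is determined at its start $t_0$. Run
the chains of Lemma~\ref{lem:track} with the policies of the block, starting from
$\nu^j_{t_0}=\delta_{x^j_{t_0}}$, and take the reference path to be $\bar\nu$
itself. This defines recursively an $\F_{t_0}$-measurable path
$\bar z_0,\dots,\bar z_{B-1}$. The other players' policies are fixed throughout the
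block. So Lemma~\ref{lem:track} and induction give, however one player acts,
\begin{equation}\label{eq:pred}
\E[\|\mu_{(s)}-\bar z_s\|\,|\,\F_{t_0}]\le\kappa\le\xi,\qquad
\Pr\big(\max_s\|\mu_{(s)}-\bar z_s\|>\xi\,\big|\,\F_{t_0}\big)\le q/2 .
\end{equation}

Call the block \emph{sound} if its forecast satisfies
$\max_s\|\bar z_s-f_s\|\le3\xi$. By \eqref{eq:pred}, an unsound block fails with
conditional probability at least $1/2$. By Lemma~\ref{lem:fail}, the expected number
of unsound blocks in a phase is at most $4\xi\ell$.

Now fix a player $i$. An entry $(g,x,a)$ is \emph{relevant} to a block if
$\chi_g(f_s)>0$ for some $s\ge1$. The block is \emph{informed} if all relevant
entries of $i$'s table were complete at the start of the phase. The table is
\emph{accurate} if each complete entry is within $(7L+1)\xi$ of $c^i(x,g,a)$ and
$P^i(\cdot|x,g,a)$.

\begin{lemma}\label{lem:table}
The expected total number of sound blocks that are not informed is at most
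$C|\G|(N/q+\ell)$. With probability at least $1-\xi$, the table is accurate at all
times.
\end{lemma}

\begin{proof}
Consider a sound block at whose start $(g,x,a)$ is relevant and incomplete. Choose
$s\ge1$ with $\|g-f_s\|<\xi$. Given $\F_{t_0}$, player $i$ is at $(x,a)$ in period
$s$ with probability at least $q$. By \eqref{eq:pred}, with probability at least
$q/2$ we also have
\[
\|[\mu_{(s)}]-g\|\le\eta+\xi+3\xi+\xi\le6\xi .
\]
In that case the entry gains a sample during the block. It gains at most $N$
samples in all, so the expected number of such blocks is at most $2N/q$. There are
also at most $\ell$ blocks at whose start the entry is complete although it was
incomplete at the start of the phase. Summing over entries proves the first claim.

For the second claim, note that an entry's samples are taken when
$\|\mu_t-g\|\le7\xi$. Their conditional means are therefore within $7L\xi$ of the
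values at $g$. For the cost, and for the indicator of each next state, the sum of
the centered samples is a martingale with second moment at most $N$. Chebyshev's
inequality and a union bound give a failure probability of at most
$C|\G|/(N\xi^2)\le\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
Suppose that a block is sound and informed, and that the table was accurate at the
start of the phase. This event belongs to $\F_{t_0}$. For $s\ge1$, the model at
$f_s$ is then within $(8L+1)\xi$ of the true cost and kernel at $f_s$. By (Q),
$\|\widehat Q^i_s[f]-Q^i_s[f]\|\le C\xi$. By \eqref{eq:pred},
$\E[\|\mu_{(s)}-f_s\|\,|\,\F_{t_0}]\le4\xi$ under every deviation of player $i$.

Lemma~\ref{lem:verify} thus applies to the periods $1\le s\le B-H$ of the block.
The remaining $H$ periods form at most a $\xi$ fraction of it. We cover the first
$T$ periods by whole phases and add up the exceptional blocks, which gives
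\[
\sum_{t<T}\Gap^{*i}_t\le C\xi T+CB|\G|(N/q+\ell).
\]
So $R^*(T)\le C\xi$ for $T\ge T_0:=B|\G|(N/q+\ell)/\xi$.

Finally, $\log(1/\eta)\le CB$. Hence $m\le C$, $\log|\Z|\le CB$, and
$\log\ell\le CB^2$. Both $T_0$ and $n_0$ can be taken at most $\exp(CB^2)$, and
$B\le C\xi^{-1}\log(1/\xi)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

We take $n_0=N$. By (Q), the map $\mu\mapsto Q^i[\mu]$ is $C$-Lipschitz.

\subsection{Steady States and Experiments}

For $u\in U$, let $\nu_u(\mu)$ be the invariant law of the kernel
$\sum_au(a|x)P(\cdot|x,\mu,a)$. For a finitely supported distribution $\omega$ on
$U$, a \emph{steady state} is a solution of $\mu=\sum_u\omega(u)\nu_u(\mu)$.

\begin{lemma}\label{lem:steady}
Each $\omega$ has a unique steady state $M(\omega)$. Moreover:
\begin{enumerate}
\item[(a)] $\|M(\omega)-M(\omega')\|\le\E\,d(u,u')/(1-\rho)$ for every coupling
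$(u,u')$ of $\omega$ and $\omega'$.
\item[(b)] Every $M(\omega)$ is within $C\xi^4$ of $M(\delta_{u_k})$ for some
$k\le K$.
\item[(c)] Suppose that the players are assigned $\F_{t_0}$-measurable elements of
$U$ with empirical distribution $\omega$, and that all but at most one use them from
period $t_0$ until period $t$. Then
$\E[\|\mu_t-M(\omega)\|\,|\,\F_{t_0}]\le\rho^{t-t_0}+C/\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting the two invariance equations gives
\[
(1-\alpha)\|\nu_u(\mu)-\nu_{u'}(\mu')\|\le d(u,u')+\lambda\|\mu-\mu'\|.
\]
Since $\lambda<1-\alpha$, this yields existence, uniqueness and (a).

For (b), let $\mu=M(\omega)$, which has positive entries, and put
\[
u^*(a|x)=\frac1{\mu(x)}\sum_u\omega(u)\,\nu_u(\mu)(x)\,u(a|x).
\]
Then $u^*\in U$. Because the kernel is common, averaging the invariance equations
shows that $\mu=\nu_{u^*}(\mu)$. So $\mu=M(\delta_{u^*})$, and (a) applies to a
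nearest point of the net.

For (c), apply Lemma~\ref{lem:track} with $z_s=M(\omega)$, and start each chain from
its invariant law. Then $\bar\nu_s=M(\omega)$ for all $s$. The conditional
expectations $e_k$ at times $t_0+k$ satisfy
\[
e_k\le\alpha^k+\lambda\sum_{k'<k}\alpha^{k-1-k'}e_{k'}+C/\sqrt n .
\]
Since $\rho^k=\alpha^k+\lambda\sum_{k'<k}\alpha^{k-1-k'}\rho^{k'}$ and
$\lambda<1-\alpha$, induction gives the claim.
\end{proof}

We write $M(u)$ for $M(\delta_u)$. For a joint policy $\pi\in U^n$, we write
$M(\pi)$ for the steady state of its empirical distribution. The \emph{design}
$\bar\omega$ of an experiment is the average, over players, of the law of the
policy used, given the history before the coins are tossed.

\begin{lemma}\label{lem:exp}
Given the history before an experiment of Algorithm~\ref{alg:local}, player $i$'s
outcome is within $\zeta$ of $Q^i[M(\bar\omega)]$ with probability at least
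$1-\xi^4/I$.
\end{lemma}

\begin{proof}
Let $\omega$ be the empirical distribution of the policies actually selected. In a
trial, $\omega=\bar\omega$. In the other experiments, both are supported on the
same two policies, and their weights differ by at most $n^{-1/2}$ in expectation.
So $\E\|M(\omega)-M(\bar\omega)\|\le Cn^{-1/2}$ by Lemma~\ref{lem:steady}(a).

Now condition on the coins, and let $q=p\xi/|\A|$. From the second period on, each
pair $(x,a)$ occurs with conditional probability at least $q$. By Chebyshev's
inequality, it occurs at least $Nq/2$ times except with probability $C/(Nq^2)$.

Over these occurrences, sum the differences between an observed quantity (the cost,
or the indicator of a next state) and its value in the model at $M(\omega)$. The
sum is a martingale with second moment at most $N$, plus a term bounded by
$L\sum_t\|\mu_t-M(\omega)\|$. By Lemma~\ref{lem:steady}(c), the latter has mean at
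most $C(1+Nn^{-1/2})$. Dividing by the number of occurrences and applying (Q), we
find that the expected error of the outcome is at most
\[
C\xi^{-2}(N^{-1/2}+n^{-1/2})\le C\zeta\xi^5/I .
\]
Markov's inequality completes the proof.
\end{proof}

Call a player \emph{accurate} if all its $I$ outcomes are within $\zeta$ of these
targets. Each player is accurate with probability at least $1-\xi^4$. Hence the
event $\Omega$ that at most $\xi^3n$ players are inaccurate has probability at
least $1-\xi$. The next three lemmas are deterministic. In them, $r_k$ is the
average of $r^i_k$ over all players, accurate or not.

\subsection{Selection of a Common Trial}

\begin{lemma}\label{lem:good}
On $\Omega$, there is a $k$ with $r_k<\xi$.
\end{lemma}

\begin{proof}
The map $\mu\mapsto M\big((\beta(Q^i[\mu]))_{i\le n}\big)$ is continuous, so it has
a fixed point $\mu^\circ$. Put $\pi^{\circ i}=\beta(Q^i[\mu^\circ])$. By
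Lemma~\ref{lem:steady}(b), there is a $k$ with $\|M(u_k)-\mu^\circ\|\le C\xi^4$.

For accurate $i$, \eqref{eq:lip} gives
$d(\pi^i_k,\pi^{\circ i})\le(\zeta+C\xi^4)/\xi\le C\xi^3$. At most $\xi^3n$ players
are inaccurate, so Lemma~\ref{lem:steady}(a) gives
$\|M(\pi_k)-\mu^\circ\|\le C\xi^3$. A second use of \eqref{eq:lip} gives
$d(\tilde\pi^i_k,\pi^{\circ i})\le C\xi^2$ for accurate $i$. Thus
$r_k\le C\xi^2+\xi^3<\xi$.
\end{proof}

Call player $i$ \emph{sensitive} if $\|Q^i[M(u_j)]-Q^i[M(u_{j'})]\|>\xi^2$ for some
$j,j'$. If it is not sensitive, Lemma~\ref{lem:steady}(b) gives
\begin{equation}\label{eq:flat}
\|Q^i[\mu]-Q^i[\mu']\|\le2\xi^2\quad\text{for all steady states }\mu,\mu'.
\end{equation}

\begin{lemma}\label{lem:decode}
If player $i$ is accurate and sensitive, then $|\hat r^i_k-r_k|\le\eta$ for all
$k$.
\end{lemma}

\begin{proof}
Define $h_{jj'}(v)=Q^i[M((1-v)\delta_{u_j}+v\delta_{u_{j'}})]$ for $v\in[0,1]$. This
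function is $C$-Lipschitz, so accuracy gives
$\|\widehat h^i_{jj'}(v)-h_{jj'}(v)\|\le C\zeta$ on $[0,1]$. The design of a poll
experiment puts weight $v(1-r_k)$ on $u_{j'}$ and the rest on $u_j$. Hence
\[
\|o^i_{kjj'}(v)-h_{jj'}(v(1-r_k))\|\le\zeta .
\]
The objective in Stage 3 is therefore at most $C\zeta$ at the point obtained by
rounding $r_k$ down, and so also at $\hat r^i_k$. It follows that
\begin{equation}\label{eq:fit}
\|h_{jj'}(v(1-r_k))-h_{jj'}(v(1-\hat r^i_k))\|\le C\zeta
\end{equation}
for all $j,j'$ and $v\in\mathcal V$. By Lipschitz continuity, the same holds for all
$v\in[0,1]$.

Suppose that $|\hat r^i_k-r_k|>\eta$. Both $1-r_k$ and $1-\hat r^i_k$ lie in
$[\frac12,1]$, and the ratio $b$ of the smaller to the larger is at most $1-\eta$.
Rescaling $v$ in \eqref{eq:fit} gives
\[
\|h_{jj'}(v)-h_{jj'}(bv)\|\le C\zeta\quad\text{for all }v\in[0,\tfrac12].
\]
Apply this $s=\lceil\xi^{-3}\eta^{-1}\rceil$ times, starting from $v=\frac12$. Since
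$s\zeta\le2\xi^3$ and $b^s\le1/(1+s\eta)\le\xi^3$, we obtain
\[
\|h_{jj'}(\tfrac12)-h_{jj'}(0)\|\le Cs\zeta+Cb^s\le C\xi^3 .
\]
But $h_{jj'}(\frac12)=h_{j'j}(\frac12)$ and $h_{jj'}(0)=Q^i[M(u_j)]$. So
$\|Q^i[M(u_j)]-Q^i[M(u_{j'})]\|\le C\xi^3\le\xi^2$ for all $j,j'$, which
contradicts sensitivity.
\end{proof}

Call a threshold $\theta$ \emph{clear} if $|\theta-r_k|>\eta$ for all $k$. The
thresholds are $3\eta$ apart, so at most $K\le\xi K'$ of them are not clear.

\begin{lemma}\label{lem:final}
On $\Omega$, if $\theta$ is clear and player $i$ is accurate, then
$\pi^{\theta,i}=\beta(Q')$ for an array $Q'$ with
$\|Q'-Q^i[M(\pi^\theta)]\|\le C\xi$.
\end{lemma}

\begin{proof}
Let $k$ be the least index with $r_k\le\theta$. It exists by Lemma~\ref{lem:good}.
By Lemma~\ref{lem:decode}, every accurate sensitive player has $k^i(\theta)=k$. The
other accurate players satisfy \eqref{eq:flat}. In both cases,
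\begin{equation}\label{eq:close}
\|\widetilde Q^i_{k^i(\theta)}-Q^i[M(\pi_k)]\|\le3\xi^2 .
\end{equation}
By \eqref{eq:lip}, $d(\pi^{\theta,i},\tilde\pi^i_k)\le4\xi$ for accurate $i$. Since
$r_k\le2\xi$,
\[
\frac1n\sum_id(\pi^{\theta,i},\pi^i_k)\le4\xi+\xi^3+2r_k\le9\xi .
\]
Lemma~\ref{lem:steady}(a) gives $\|M(\pi^\theta)-M(\pi_k)\|\le C\xi$. Combine this
with \eqref{eq:close}, and take $Q'=\widetilde Q^i_{k^i(\theta)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(a) Fix $i$, and consider a run of $D$ periods in Stage 4 that starts at $t_0$ and
uses the threshold $\theta$. Let $\mathcal E\in\F_{t_0}$ be the event that $\Omega$
holds, $i$ is accurate, and $\theta$ is clear. The other players do not react to
anything in Stage 4. For $H'\le t-t_0\le D-H$, Lemmas~\ref{lem:steady}(c)
and~\ref{lem:final} verify the hypotheses of Lemma~\ref{lem:verify}, with
$z_s=M(\pi^\theta)$ and $\kappa=C\xi$. So
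\[
\Gap^{*i}_t\le C\xi+\Pr(\theta\text{ is not clear}).
\]
The other periods form at most a $2\xi$ fraction of the run. The last probability
averages to at most $\xi$ over a cycle of thresholds. Hence
\[
\sum_{t<T}\Gap^{*i}_t\le IN+K'D+C\xi T,
\]
and we take $T_0=(IN+K'D)/\xi$. Both $n_0$ and $T_0$ are at most $C$ times an
absolute power of $K/\xi$.

(b) Repetitions of an experiment have the same design. Put $q_0=\xi^4/I$ and
$s=\lceil\log_2n\rceil+1$. The median misses its target by more than $\zeta$ only
if at least $s$ of the $2s$ repetitions do. By Lemma~\ref{lem:exp}, this has
probability at most $2^{2s}q_0^s\le4q_0/n$. So all $n$ players are accurate with
probability at least $1-4\xi^4$. Stages 1--3 last $2sIN\le T_0\log n$ periods.

On this event, fix a clear $\theta$. Start the joint policy $\pi^\theta$ from its
invariant distribution, which is unique by Assumption~\ref{as:pos}. As in (a),
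every player's strong gap in period $H'$ is at most $C\xi$. By stationarity, the
same bound holds for the gap in period $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}

Time is divided into epochs of $N$ periods, with $N$ chosen below. The rule
discards its memory at the start of each epoch. Call an element of
$\X\times\Emp_n\times\A$ a \emph{cell}, and let $D$ be the number of cells.

\paragraph{Finite feedback.}
A player's cost takes at most $D$ values. When it first sees a value in an epoch,
the player gives it a uniformly random unused \emph{label} from $\{1,\dots,D\}$.
This is equivalent to drawing, at the start of the epoch, a random injection from
its cost values to the labels. In each period it also draws a private bit
$b^i_t\sim\mathrm{Bernoulli}(c^i_t)$. Its \emph{record} is the sequence of its
observations, actions, labels and bits in the epoch.

\paragraph{The auxiliary game.}
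Let $M_0=2|\X|nN$. Let $\mathcal P$ be the set of distributions on
$\{0,1\}\times\X$ that are proportional to vectors with entries in
$\{0,\dots,M_0\}$. For any distribution $\psi$ on this set, normalizing
$\lceil M_0\psi\rceil$ gives $\psi'\in\mathcal P$ with
\begin{equation}\label{eq:dom}
\psi'\ge\psi\big/\big(1+\tfrac1{nN}\big).
\end{equation}
A \emph{model} specifies an initial state in $\X^n$ and, for each player and cell,
a label and an element of $\mathcal P$. The latter is the law of the player's bit
and next state. The set $\Theta$ of models satisfies
\[
I:=1+\log|\Theta|
\le1+n\log|\X|+nD\big(\log D+2|\X|\log(M_0+1)\big)\le Cn^{|\X|}\log(nN).
\]

In the auxiliary game, nature draws a model uniformly and play lasts $N$ periods.
Each player sees its own record and minimizes $\E\sum_{t<N}\gamma^tb^i_t$. Policies
are restricted to give every action probability at least $\xi/(H|\A|)$.

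Represent a policy by the products of its action probabilities along all possible
records. The restricted policies then form a compact convex polytope, and the
expected costs are multilinear. The game is symmetric, so Kakutani's theorem gives
a policy $\sigma$ that is a best response when all the others use $\sigma$. After
any record of positive probability, the continuation of $\sigma$ is optimal among
restricted continuations, since otherwise it could be improved there. The learning
rule is to apply $\sigma$ to the record in every epoch.

\paragraph{Prediction.}
Fix an epoch and a player $i$, and count time from the start of the epoch.
Condition on the initial global state and on the injections of all the players.
Revealing these to a deviator can only increase the gap. Given them, play in the
epoch is independent of earlier history, and $i$'s labels determine its costs. So
it suffices to consider deviations that are functions of the record.

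Let $\mathsf P$ be the true conditional law of $i$'s record, and let
$\overline{\mathsf P}$ be its law in the auxiliary game. Some model has the true
initial state and labels, and satisfies \eqref{eq:dom} for every player and cell.
A trajectory involves $nN$ draws, and $(1+\frac1{nN})^{nN}\le e$. Therefore
$\overline{\mathsf P}\ge e^{-I}\mathsf P$ pointwise, and the relative entropy of
$\mathsf P$ with respect to $\overline{\mathsf P}$ is at most $I$.

For $t\le N-H$, let $h$ be the record just before the action of period $t$. Let
$\Delta_t(h)$ be the total variation distance between $\mathsf P(\cdot|h)$ and
$\overline{\mathsf P}(\cdot|h)$ on the next $H$ periods. Each period belongs to at
most $H$ such windows. So the chain rule for relative entropy and Pinsker's
inequality give
\begin{equation}\label{eq:merge}
\sum_{t\le N-H}\E\Delta_t^2\le HI/2,\qquad
\frac1N\sum_{t\le N-H}\E\Delta_t\le\sqrt{\frac{HI}{2N}} .
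\end{equation}

\paragraph{Deviations.}
Let $\tau$ be any continuation after $h$. Replacing $\sigma$ by $\tau$ multiplies
the probability of a sequence of $H$ further periods by the product of the ratios
of action probabilities. This factor is the same under $\mathsf P$ and
$\overline{\mathsf P}$, and it is at most $\Lambda=(H|\A|/\xi)^H$. So the two laws
under $\tau$ are within $\Lambda\Delta_t$ of each other.

Mixing $\tau$ with the uniform action, with weight $\xi/H$, gives a restricted
continuation and changes the law of the next $H$ periods by at most $\xi$. Let
$\Phi=(1-\gamma)\sum_{s<H}\gamma^sb^i_{t+s}$. The optimality of $\sigma$ in the
auxiliary game gives
\[
\E^\sigma[\Phi|h]\le\overline\E^\sigma[\Phi|h]+\Delta_t
\le\overline\E^\tau[\Phi|h]+\xi+\gamma^H+\Delta_t
\le\E^\tau[\Phi|h]+2\xi+2\Lambda\Delta_t .
\]
Bits and costs have the same means, and the discarded tail is at most $\xi$. Thus
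the gap in period $t$ is at most $3\xi+2\Lambda\E\Delta_t$.

Choose $N\ge2HI\Lambda^2/\xi^2$, which also gives $H/N\le\xi$. By the bound on $I$,
we can take $N=\lceil C_\xi n^{|\X|}\log n\rceil$, with $C_\xi$ independent of $n$.
By \eqref{eq:merge}, the average gap over each epoch is at most $5\xi$. Hence
$R(T)\le10\xi$ for all $T\ge N$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\X=\{0,\dots,d\}$ and $\A=\{0,1\}$. In both parts we draw a game at random and
bound the expected average gap of player $1$. Some realization of the game then
attains the bound. The transition law will not depend on a player's own state or
action, and the cost will be $|a-\psi(\mu)|$ for a function $\psi$ with values in
$[0,1]$.

\subsection*{Part (a)}

Let $T=\lceil n^{d/8}\rceil$ and $m=\lfloor\frac25\log_3n\rfloor$. Draw
$b_0,b_1,\dots$ independently and uniformly from $\{0,1\}^d$, and put
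\[
z_t=\sum_{r=0}^{m-1}2\cdot3^{-r-1}\,b_{t+r}\in[0,1]^d .
\]
Two windows $(b_t,\dots,b_{t+m-1})$ with different starting points coincide with
probability $2^{-dm}$, even if they overlap. Since $\frac25\log_32>\frac14$, we have
$T^22^{-dm}\to0$. So with probability $1-o(1)$ the windows with $t<2T$ are all
distinct. We construct the game on this event. Otherwise we take the maps $F$ and
$\psi$ below to be zero.

\paragraph{The game.}
If the windows at $s$ and $t$ first differ in position $r\ge0$, then
\[
\|z_s-z_t\|\ge3^{-r-1}\ge3^{-m},\qquad
\|z_{s+1}-z_{t+1}\|\le3^{-r+1}\le9\|z_s-z_t\| .
\]
For $t<2T$, let $\mathcal B_t\subset\mathbb R^d$ be the closed ball of radius
$3^{-m}/4$ around $z_t$. Points of $\mathcal B_s$ and $\mathcal B_t$ are at least
$\|z_s-z_t\|/2$ apart. On $\mathcal B_t$, define $F=z_{t+1}$ and $\psi_0=b_t(1)$,
the first coordinate of $b_t$. On the union of the balls, $F$ is $18$-Lipschitz and
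$\psi_0$ is $6$-Lipschitz.

A real Lipschitz function on a subset of a metric space extends to the whole space
with the same constant \citep{McS34}. Extending each coordinate and clipping it to
$[0,1]$, we obtain $F:\mathbb R^d\to[0,1]^d$ and $\psi_0:\mathbb R^d\to[0,1]$ with
the same constants.

For $z\in[0,1]^d$, let $\iota(z)\in\Delta(\X)$ give mass $(1+z(j))/(4d)$ to each
$j\ge1$. The remaining mass, at least $1/2$, goes to $0$. For $\mu\in\Delta(\X)$,
let $z(\mu)$ have coordinates $4d\mu(j)-1$, $j\ge1$. Set
\[
P(\cdot|x,\mu,a)=\iota(F(z(\mu))),\qquad \psi(\mu)=\psi_0(z(\mu)),
\]
and let the initial states be independent with law $\iota(z_0)$. The map $z(\cdot)$
is $4d$-Lipschitz and $\iota$ is $\frac14$-Lipschitz. So the assumptions hold with
$L=24d$ and $p=1/(4d)$.

\paragraph{The ideal process.}
In the \emph{ideal process}, the states in period $t$ are independent with law
$\iota(z_t)$, and the cost is $|a-b_t(1)|$. The game can be coupled to agree with
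this process for as long as $z(\mu_t)\in\mathcal B_t$. Since $n9^{-m}\ge n^{1/5}$,
Hoeffding's inequality shows that this condition fails for some $t<2T$ with
probability at most
\[
4dT\exp\big(-n^{1/5}/(128d^2)\big)=o(1).
\]
A deviator who knows the game can play $b_t(1)$ in period $t$, and its expected cost
is $o(1)$ uniformly over $t<2T$.

Now consider the learner in the ideal process, in a period $t\ge m$. Reveal to it
every bit except $b_t(1)$. The initial distribution and the past costs then carry
no further information about that bit. Only its own states $x^1_s$, for
$t-m<s\le t$, are informative.

Flipping the bit changes the first coordinate of $z_s$ by
$\kappa_s=2\cdot3^{-(t-s)-1}$. This changes each probability in $\iota(z_s)$ by a
factor between $1/(1+\kappa_s)$ and $1+\kappa_s$. Since $\sum_s\kappa_s\le1$, the
posterior odds of the bit lie between $1/e$ and $e$. The learner's expected cost in
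period $t$ is therefore at least $1/(1+e)$.

Averaging over the game, we get $\Gap^1_t\ge1/(1+e)-o(1)$ uniformly for
$m\le t<T$, because the periods from $2T$ on have weight at most $\gamma^T$. Since
$m/T\to0$ and $1/(1+e)>1/4$, the claim follows.

\subsection*{Part (b)}

Let all states be independent and uniform in every period, and let the values
$\psi(\mu)$, $\mu\in\Emp_n$, be independent fair bits. Extend $\psi$ arbitrarily to
$\Delta(\X)$. Assumption~\ref{as:pos} holds, and Assumption~\ref{as:stab} holds with
$\alpha=\lambda=0$. A deviator who knows $\psi$ pays nothing.

The mean fields are independent and identically distributed. By Stirling's formula,
each value has probability at most $C_dn^{-d/2}$. Take $c_d=1/(8C_d)$. For $t<2T$,
the value $\mu_t$ is new with probability at least $3/4$. In that case the learner
pays $1/2$ in expectation over $\psi$. So for $t<T$ its expected gap is at least
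$\frac38(1-\gamma^T)$, which exceeds $1/4$ for large $n$. \qed

\end{document}
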